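\documentclass[pdflatex,sn-mathphys-num]{sn-jnl}
\usepackage{amsmath,amssymb}

\newcommand{\Tl}{\ensuremath{T_\lambda}}
\newcommand{\TKT}{\ensuremath{T_\mathrm{KT}}}
\newcommand{\rhosb}{\ensuremath{\rho_\mathrm{sb}}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Universal excess normal density and the Kosterlitz-Thouless temperature of confined $^4$He}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The Kosterlitz-Thouless (KT) temperature of $^4$He in a nanochannel was recently estimated by subtracting the normal density of surface rotons from the bulk superfluid density. We derive the form that such a subtraction must take near the lambda point. The excess normal density per unit area of a thick film tends to $\delta^* m^2k_BT/\hbar^2$, where $\delta^*$ is universal and independent of the wall excitations. We calculate it to one-loop order, both in $4-\varepsilon$ dimensions and directly in three, and estimate $\delta^*=0.85\pm0.10$. Combined with the known Monte Carlo amplitude of the film transition, this gives a criterion for the absolute KT temperature in which $2/\pi$ is replaced by a universal constant $\kappa^*=0.75\pm0.10$. The roton formula underestimates the asymptotic shift of the transition by 24\%, and the usual scaling relation contains an unknown wall length. The new criterion has the correct thick-film limit and is free of that length.}

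\maketitle

\section{Introduction}

A superfluid held between two plates orders in two stages. Below the bulk transition temperature $\Tl$, phase coherence first builds up on the scale of the plate separation $D$. Superflow along the film appears only at a lower temperature $\TKT$, where the vortices that span the film bind into pairs, as described by Kosterlitz and Thouless (KT) \cite{kt}.

It is convenient to express the areal superfluid density of the film, $\rho_s^{2D}$, and the bulk superfluid density, $\rhosb$, as
\begin{equation}
K=\frac{\hbar^2\rho_s^{2D}}{m^2k_BT},\qquad \Upsilon=\frac{\hbar^2\rhosb}{m^2k_BT},
\end{equation}
where $m$ is the atomic mass. The inverse length $\Upsilon$ vanishes as $t^\nu$, with $t=1-T/\Tl$ and $\nu=0.6717$. At the transition $K=2/\pi$ \cite{nk}, but this fixes $\TKT$ only if $K$ can be related to $\Upsilon$ and $D$. Novotn\'y et al.\ \cite{novotny} recently proposed
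\begin{equation}\label{eq:roton}
D\Upsilon-\delta_\mathrm{rot}(T)=2/\pi ,
\end{equation}
where $\delta_\mathrm{rot}$ is the normal density of an ideal gas of two-dimensional rotons \cite{padmore,varga}, in the units of $K$. This reproduces most of the shift that they measured in channels 10 to 20~nm high, and they concluded that correlation-length scaling is not needed.

The most accurate result of the scaling theory is due to Hasenbusch \cite{has_film}, whose simulations of films in the three-dimensional XY universality class give
\begin{equation}\label{eq:fss}
(D+D_s)\,\Upsilon(\TKT)=x^*=1.595(7).
\end{equation}
The length $D_s$ depends on the walls \cite{dde,sm} and is not known for a real channel. The loss of superfluid density near a wall is known in the mean-field theory of Ginzburg and Pitaevskii \cite{gp}. It has also been studied by renormalization-group (RG) methods \cite{schmolke} and by simulation \cite{sm}; see \cite{gasparini} for a review. We are not aware of an earlier calculation of the one-loop surface term.

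In this work we calculate that term, and with it the universal excess normal density at $\Tl$. We then eliminate $D_s$ from \eqref{eq:fss} and obtain a criterion with the structure of \eqref{eq:roton} that needs no model of the wall excitations. The derivation uses the standard RG description of a surface and a loop expansion. It is not a mathematical proof, and the uncertainties of the new constants are estimates of the omitted orders.

\section{Results}

We define the excess normal density of a thick film, counting both walls, by
\begin{equation}\label{eq:def}
\delta(T)=\lim_{D\to\infty}\,[D\Upsilon(T)-K(D,T)].
\end{equation}
It can be measured by comparing confined and bulk superfluid densities, and at low temperatures it is well described by $\delta_\mathrm{rot}$ \cite{varga,novotny}.

Near $\Tl$ the helium is described by the order parameter $\psi=\phi_1+i\phi_2$, with the Hamiltonian (in units of $k_BT$)
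\begin{equation}\label{eq:H}
H=\int\dd^dx\left[\tfrac12|\nabla\psi|^2+\tfrac12 r|\psi|^2+u_0|\psi|^4\right].
\end{equation}
We assume that the walls suppress superfluidity, so that $\psi=0$ on them at the RG fixed point (the ordinary surface class \cite{diehl}). We also assume that excitations bound to the walls do not themselves become critical at $\Tl$.

Integrating out such excitations, however strongly they interact, adds local surface terms to \eqref{eq:H} that are invariant under a change of the phase of $\psi$. The leading term is $|\partial_z\psi|^2$, where $z$ is the normal coordinate. This is the normal stress on the wall. Its scaling dimension is exactly $d$, and its effect is to displace the wall \cite{dde,cardy}. The next terms have canonical dimension $d+2$ or higher. They include $|\nabla_\parallel\partial_z\psi|^2$, which is how the Doppler shift of surface rotons in a superflow appears when $\psi$ vanishes on the wall. To leading order, therefore, all properties of the walls enter through one length,
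\begin{equation}\label{eq:scaling}
K(D,T)=\Phi\big[(D+D_s)\Upsilon(T)\big],
\end{equation}
where $\Phi$ is universal and jumps from zero to $2/\pi$ at $x^*$.

For large arguments $\Phi$ separates into a bulk and a surface part, $\Phi(x)=x-\delta^*+O(x^{-2})$ (see Methods and Appendix~B). Inserting this into \eqref{eq:def} gives
\begin{equation}\label{eq:deltaT}
\delta(T)=\delta^*-D_s\Upsilon(T).
\end{equation}
The wall-dependent part, which includes the rotons, thus vanishes as $t^\nu$, and a universal constant remains. The same product $D_s\Upsilon$ appears in \eqref{eq:fss} and \eqref{eq:deltaT}. Eliminating it, we find that the transition occurs when
\begin{equation}\label{eq:main}
D\Upsilon(\TKT)-\delta(\TKT)=\kappa^*,\qquad \kappa^*=x^*-\delta^* .
\end{equation}
There is no reason for $\kappa^*$ to equal $2/\pi$. The left-hand side is the thick-film extrapolation of $K$, which omits both the vortex pairs and the overlap of the two depleted layers.

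Equation \eqref{eq:main} has no wall correction of order $1/D$. The higher surface terms contribute at order $D^{-3}$, up to anomalous dimensions; Appendix~B checks this explicitly in mean-field theory. A van der Waals potential decaying as $z^{-3}$ couples like the temperature and contributes at order $D^{1/\nu-3}\approx D^{-1.5}$. As in \eqref{eq:fss}, there is also the bulk correction of order $D^{-0.79}$ \cite{has_film}, which does not depend on the walls.

It remains to find $\delta^*$. Let $\ell=\delta/\Upsilon$ be the thickness lost to the two walls, and let $\xi$ be the correlation length at the same distance above $\Tl$. Then
\begin{equation}\label{eq:convert}
\delta^*=R_\Upsilon\,\ell/\xi ,
\end{equation}
where the bulk amplitude $R_\Upsilon=\Upsilon\xi=0.411(2)$ is accurately known \cite{has_bulk}. The one-loop calculation in the Methods gives, in $d=4-\varepsilon$,
\begin{align}
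\ell/\xi&=2\sqrt2\,\big[1-c\,\varepsilon+O(\varepsilon^2)\big],\label{eq:eps}\\
c&=\frac15\left[\frac{5\pi}{6}(\sqrt3-1)-\frac76+\frac{\ln2}{2}-\frac43C_4\right]=0.288(3).\label{eq:c}
\end{align}
Directly in $d=3$ it gives
\begin{equation}\label{eq:d3}
\delta=\frac{\sqrt{|r|/2}}{u_0}+\delta_1+\dots,\qquad
\delta_1=\frac1\pi\left(\frac{11}{4}+\ln2+2C_3\right)=1.016(4).
\end{equation}
Here $C_3$ and $C_4$ are convergent integrals defined in \eqref{eq:C}. Because $\delta$ is dimensionless in three dimensions, it could in principle contain a logarithm of $t$ \cite{privman}. Two logarithms do arise at one-loop order, and they cancel.

To evaluate \eqref{eq:d3} at the fixed point we use minimal renormalization in three dimensions \cite{sd,bsd}, in which the coupling $u$ tends to $u^*=0.0362$. The result can be written for the length ratio or for $\delta^*$ itself:
\begin{align}
\ell/\xi&=2\sqrt2\,\big[1-8.8\,u^*+O(u^{*2})\big],\label{eq:ratio3}\\
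\delta^*&=\frac{1}{8\pi u^*}-\frac4\pi+\delta_1+O(u^*).\label{eq:direct}
\end{align}
The estimates are collected in Tab.~\ref{tab:delta}. The two expansions give similar corrections to the mean-field value of $\ell/\xi$, 29\% and 32\%. Equation \eqref{eq:direct} uses no Monte Carlo input and agrees with both. We take the mean of the five entries and estimate the error from the square of the one-loop correction, $0.3^2\times2\sqrt2R_\Upsilon$:
\begin{equation}\label{eq:values}
\delta^*=0.85\pm0.10,\qquad \kappa^*=0.75\pm0.10 .
\end{equation}
The two errors are anticorrelated, since the sum is $x^*$. The value of $\kappa^*$ exceeds $2/\pi=0.637$, but only by about one estimated error.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
Expansion & As written & Reciprocal series\\
\hline
Eqs.~\eqref{eq:convert} and \eqref{eq:eps}, $\varepsilon=1$ & 0.83 & 0.90\\
Eqs.~\eqref{eq:convert} and \eqref{eq:ratio3} & 0.79 & 0.88\\
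Eq.~\eqref{eq:direct} & 0.84 & --\\
\hline
\end{tabular}
\caption{One-loop estimates of $\delta^*$. In the last column the series for $\xi/\ell$ is truncated instead of that for $\ell/\xi$.}
\label{tab:delta}
\end{table}

At saturated vapour pressure, \eqref{eq:values} corresponds to an excess normal density of $1.0\times10^{-8}$~g\,cm$^{-2}$, the mass of a 0.7~nm layer of liquid. The roton formula with the parameters of \cite{novotny}, extrapolated to $\Tl$, gives $0.82\times10^{-8}$~g\,cm$^{-2}$, or $\delta_\mathrm{rot}=0.69$. This closeness explains why \eqref{eq:roton} works as well as it does: the extrapolated roton density stands in for a critical contribution that is present with no surface rotons at all.

For thick films \eqref{eq:roton} reduces to $D\Upsilon=1.32$, which is itself correlation-length scaling, with an amplitude below $x^*$. The predicted $\Tl-\TKT$ is then too small by the factor $(1.32/1.595)^{1/\nu}\approx0.76$, however large $D$ is. Equation \eqref{eq:main} tends to $D\Upsilon=x^*$.

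In Tab.~\ref{tab:Tc} we compare the criteria with the measurements of \cite{novotny}. To keep their in-situ calibration of $\rhosb$, we rescale their solutions of \eqref{eq:roton} using $\Upsilon\propto t^\nu$. The factor is 1.32 for \eqref{eq:fss} with $D_s=0$. It is 1.13 for \eqref{eq:main} if $\delta(\TKT)$ is approximated by their input $\delta_\mathrm{rot}$. No parameter is fitted, and the root-mean-square deviation falls from 18\% to 11\%.

\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\hline
$D$ (nm) & Measured \cite{novotny} & Eq.~\eqref{eq:roton} & Eq.~\eqref{eq:fss}, $D_s=0$ & Eq.~\eqref{eq:main}, $\delta\approx\delta_\mathrm{rot}$\\
\hline
10 & 20.1 & 18.8 & 24.8 & 21.2\\
15 & 11.5 & 9.8 & 12.9 & 11.1\\
20 & 8.7 & 6.4 & 8.5 & 7.2\\
\hline
RMS deviation & & 18\% & 15\% & 11\%\\
\hline
\end{tabular}
\caption{The shift $\Tl-\TKT$ in mK. The measured values are those obtained in \cite{novotny} from the dissipation peaks. The last column has a common uncertainty of about 10\% from $\kappa^*$.}
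\label{tab:Tc}
\end{table}

This comparison is only a consistency check. The channel heights are nominal, and $\delta_\mathrm{rot}$ is an imperfect substitute for the measured $\delta$. The excess reported in \cite{novotny} lies below the roton curve above about 2~K, which within \eqref{eq:deltaT} would require $D_s>0$. The measured shifts point the same way: they correspond to $D\Upsilon=1.38$, $1.47$ and $1.63$, as expected from \eqref{eq:fss} for $D_s$ of about 1~nm. We have not reanalysed the raw data, and we do not explain the departures from scaling reported for much thicker films in \cite{rhee}.

A sharper test needs neither $D$ nor $D_s$. In the critical region, but well below $\TKT$, a plot of $K$ against $\Upsilon$ should be a straight line with intercept $-\delta^*$. If this line extrapolates to $K=0$ at $\Upsilon=\Upsilon_0$, then \eqref{eq:fss} gives
\begin{equation}\label{eq:test}
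\Upsilon(\TKT)=\frac{x^*}{\delta^*}\,\Upsilon_0=(1.9\pm0.2)\,\Upsilon_0 .
\end{equation}
The value of $\Upsilon_0$ does not depend on the normalization of $K$. The transition temperature can thus be predicted from fourth-sound frequencies measured away from the transition, even if the height of the channel is unknown.

\section{Conclusions}

We have calculated the excess normal density of a thick helium film to one-loop order. At the lambda point it takes a universal value, about $0.85\,m^2k_BT/\hbar^2$, and the contribution of wall excitations vanishes as $t^\nu$. This leads to the criterion \eqref{eq:main} for the absolute KT temperature, which removes both the asymptotic error of the roton formula and the unknown wall length of the scaling relation. Its present accuracy, about 10\% in the shift, is limited by the one-loop value of $\delta^*$. Where $D_s$ is known or negligible, \eqref{eq:fss} remains more precise.

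\section{Methods}

We take $\psi=0$ on the walls and use dimensional regularization, so that $r$ is measured from the bulk critical point and $D_s=0$. A uniform superflow is imposed by $\psi\to e^{iqx}\psi$. This replaces $r$ by $r+q^2$ and adds $q(\phi_1\partial_x\phi_2-\phi_2\partial_x\phi_1)$ to the integrand of \eqref{eq:H}. If $F$ is the free energy per unit area, then $K=\partial_q^2F$ at $q=0$.

Write $r=-2k^2$. The saddle point near one wall is $\phi_1=k(2u_0)^{-1/2}\tanh kz$, $\phi_2=0$ \cite{gp}. We set $k=1$ after differentiating. At tree level $K=\int\phi_1^2\,\dd z$, so that $\Upsilon=1/(2u_0)$ and $\delta=1/u_0$.

Fluctuations of $\phi_1$ and $\phi_2$ with in-plane momentum $p$ have the inverse propagators
\begin{equation}\label{eq:G}
G_1^{-1}=-\partial_z^2+b^2-6k^2s^2,\qquad G_2^{-1}=-\partial_z^2+p^2-2k^2s^2,
\end{equation}
where $s=\sech kz$ and $b=\sqrt{p^2+4k^2}$. The flow couples them through the off-diagonal elements $\pm2iqp_x$. Expanding the determinant to order $q^2$ gives the one-loop stiffness
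\begin{equation}\label{eq:K1}
K_1=\int_p\left[\partial_r\ln\det\big(G_1^{-1}G_2^{-1}\big)-\frac{4p^2}{d-1}\Tr G_1G_2\right].
\end{equation}
Here $\int_p=N\int_0^\infty p^{d-2}\dd p$, with $N=1/(2\pi)$ for $d=3$ and $N=1/(2\pi^2)$ for $d=4$.

With $\tau=\tanh kz$, the decaying solutions annihilated by the operators \eqref{eq:G} are
\begin{equation}
y_1=e^{-bz}\,\frac{b^2-k^2+3bk\tau+3k^2\tau^2}{(b+k)(b+2k)},\qquad
y_2=e^{-pz}\,\frac{p+k\tau}{p+k}.
\end{equation}
By the Gelfand-Yaglom formula, for large $D$ the determinants are proportional to $y_1(0)^2e^{bD}/b$ and $y_2(0)^2e^{pD}/p$. Each wall therefore contributes to their logarithms
\begin{equation}\label{eq:S}
S_1=\ln\frac{b-k}{b+2k}-\frac12\ln b,\qquad S_2=\ln\frac{p}{p+k}-\frac12\ln p .
\end{equation}
Since $\partial_r=-\tfrac14\partial_k$ at $k=1$, the first term of \eqref{eq:K1} has the surface part
\begin{equation}
A=\frac14\left[\frac1{p+1}-\frac3{b-1}+\frac6b+\frac2{b^2}\right].
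\end{equation}
The surface part of $\Tr G_i$ is $\partial S_i/\partial p^2$, so that of $\Tr(G_2-G_1)$ is
\begin{equation}
B=\frac1{4p^2}-\frac1{2p(p+1)}-\frac1{2b}\left[\frac1{b-1}-\frac1{b+2}\right]+\frac1{4b^2}.
\end{equation}
The identity $G_1^{-1}-G_2^{-1}=4-4s^2$ gives
\begin{equation}
\Tr G_1G_2=\tfrac14\Tr(G_2-G_1)+\Tr(G_1s^2G_2).
\end{equation}
The last trace is localized at the walls. We denote its value for one wall by $R(p)$.

The terms of \eqref{eq:K1} proportional to $D$ are simplified using $\int_p p=0$ and $\int_pp^2/b=-4(1-1/d)\int_p1/b$, both of which hold in dimensional regularization. Altogether,
\begin{align}
\Upsilon&=\frac1{2u_0}-\Big(1+\frac2d\Big)\int_p\frac1b,\label{eq:Ups}\\
\delta&=\frac1{u_0}-2\int_p\left[A-\frac{p^2}{d-1}(B+4R)\right].\label{eq:del}
\end{align}
Both integrals converge at small $p$.

Appendix~A shows that $W(p)=p^4R-p^2/[4(p+1)]$ decays as $p^{-2}$. We can therefore define
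\begin{equation}\label{eq:C}
C_3=\int_0^\infty\frac{W}{p}\,\dd p=-0.126(6),\qquad C_4=\int_0^\infty W\,\dd p=-0.259(9).
\end{equation}
All other integrals are elementary. Integrating over $0<p<P$, dropping powers of $P$ and writing $L=\ln P$ and $\gamma=(\sqrt3-1)\pi$, we find
\begin{equation}\label{eq:ints}
\begin{aligned}
\textstyle\int pA&=-\tfrac12(L+3+\ln2), &\qquad \textstyle\int p^2A&=-2L+\tfrac34+\tfrac12\gamma,\\
\textstyle\int p^3B&=3+\ln2, & \textstyle\int p^4B&=5L-\tfrac32-\gamma,\\
\textstyle\int p^3R&=-\tfrac14L+C_3, & \textstyle\int p^4R&=\tfrac14L+C_4 .
\end{aligned}
\end{equation}
In dimension $3-\eta$ or $4-\varepsilon$, the regularized values follow on replacing $L$ by $1/\eta$ or $1/\varepsilon$.

For $d=3-\eta$ we have $1/(d-1)=\tfrac12+\tfrac14\eta+\dots$. The integral in \eqref{eq:del} is then $N$ times
\begin{equation}
-\frac12\Big(\frac1\eta+3+\ln2\Big)-\Big(\frac12+\frac\eta4\Big)\Big(3+\ln2-\frac1\eta+4C_3\Big)
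\;\to\;-\frac{11}4-\ln2-2C_3 .
\end{equation}
The poles cancel, and restoring $k$ gives \eqref{eq:d3}. The finite term $\tfrac14$ left by the pole is required by gauge invariance. Without it, the same calculation would assign a nonzero surface stiffness to the normal phase. The bulk result is $\Upsilon=1/(2u_0)+5/(3\pi)$.

For $d=4-\varepsilon$ we use the second column of \eqref{eq:ints}, together with $\int_p1/b=N(1-2/\varepsilon)$, and obtain
\begin{align}
\delta&=\frac1{u_0}-2N\left[-\frac4\varepsilon+\frac7{12}+\frac56\gamma-\frac43C_4\right],\\
\Upsilon&=\frac1{2u_0}+N\left[\frac3\varepsilon-\frac54\right].
\end{align}
Above $\Tl$, at $r=+2$, the one-loop correlation length follows from $\xi^{-2}=2+8u_0\int_p(p^2+2)^{-1/2}$. This gives
\begin{equation}\label{eq:xi}
\sqrt2\,\xi=
\begin{cases}
1+2u_0N\left(\frac1\varepsilon+\frac12\ln2-\frac12\right), & d=4-\varepsilon,\\
1+\sqrt2\,u_0/\pi, & d=3.
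\end{cases}
\end{equation}
In the ratio $\ell/\xi=\delta/(\Upsilon\xi)$ the three poles combine as $4-3-1=0$. This cancellation is required by renormalizability and is an independent check of $A$, $B$ and $R$. What remains is
\begin{equation}
\frac\ell\xi=2\sqrt2\left[1-2u_0N\left(\frac56\gamma-\frac76+\frac{\ln2}2-\frac43C_4\right)\right].
\end{equation}
The fixed-point value $u_0N=\varepsilon/10+O(\varepsilon^2)$ gives \eqref{eq:eps} and \eqref{eq:c}.

In three dimensions the corresponding ratio is
\begin{equation}
\frac\ell\xi=2\sqrt2\left[1+u_0\Big(\delta_1-\frac{10}{3\pi}-\frac{\sqrt2}\pi\Big)\right].
\end{equation}
The renormalized coupling at scale $\mu$ is defined by $u_0=4\pi\mu u(1+40u+\dots)$ \cite{sd,bsd}. The choice $\mu=1/\xi$ gives \eqref{eq:ratio3}. The standard choice below $\Tl$ is $-2r=\mu^2(1+16u+\dots)$. It gives $u_0=8\pi u(1+32u+\dots)$ and hence \eqref{eq:direct}. With this choice our bulk result becomes $4\pi\Upsilon/\mu=1/(8u)+1/3$, which is the known one-loop amplitude function of the superfluid density \cite{bsd}.

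\backmatter

\section*{Data availability}
No new data were generated. The experimental values are taken from Table~1 of \cite{novotny}.

\appendix

\section{Evaluation of the mixed trace $R(p)$}

On the half-line $z>0$, with a Dirichlet condition at $z=0$, let
\begin{equation}
g_a=(-\partial_z^2+a^2-2s^2)^{-1},\qquad Q_a=s\,g_a\,s .
\end{equation}
Then $G_2=g_p$ and $G_1^{-1}=g_b^{-1}-4s^2$, so that $G_1s=g_bs(1-4Q_b)^{-1}$. Since $b^2-p^2=4$, we also have $g_pg_b=\tfrac14(g_p-g_b)$. Hence
\begin{equation}\label{eq:RQ}
R=\tfrac14\Tr\big[(Q_p-Q_b)(1-4Q_b)^{-1}\big].
\end{equation}

The equation $g_a^{-1}y=\Lambda s^2y$ is of P\"oschl-Teller form. Its decaying solutions with $y(0)=0$ are $y_j=s^aC_{j+1}^{(a+1/2)}(\tanh z)$ for $j=0,2,4,\dots$, where $C_n^{(\alpha)}$ are Gegenbauer polynomials, and
\begin{equation}
\Lambda_j(a)=(a+j)(a+j+3).
\end{equation}
The normalized functions $\chi_j\propto sy_j$ form an eigenbasis of $Q_a$ with eigenvalues $1/\Lambda_j(a)$. In particular $4Q_b\le2/5$, so the inverse in \eqref{eq:RQ} exists, and
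\begin{equation}
h(a)\equiv\Tr Q_a=\frac13\left[\frac1{a+1}+\sum_{n=0}^\infty\frac{(-1)^n}{a+n}\right].
\end{equation}
In the eigenbasis of $Q_b$, \eqref{eq:RQ} becomes
\begin{equation}\label{eq:Rsum}
R=\frac{h(p)-h(b)}4+\sum_{j=0,2,\dots}\frac{q_j-1/\Lambda_j(b)}{\Lambda_j(b)-4},\qquad q_j=\langle\chi_j|Q_p|\chi_j\rangle .
\end{equation}

The sum can be bounded on both sides. The weights $1/(\Lambda_j(b)-4)$ are positive and decreasing. By Ky Fan's maximum principle, replacing $q_j$ by the ordered eigenvalues $1/\Lambda_j(p)$ of $Q_p$ gives an upper bound $R_+$.

For a lower bound, note that $Q_p^{-1}=Q_b^{-1}-4s^{-2}$. The Hellmann-Feynman theorem gives $\langle\chi_j|s^{-2}|\chi_j\rangle=\partial\Lambda_j(b)/\partial b^2=(2b+2j+3)/(2b)$. By the Cauchy-Schwarz inequality,
\begin{equation}
q_j\ge\frac1{\langle\chi_j|Q_p^{-1}|\chi_j\rangle}=\frac1{\Lambda_j(b)-4-(4j+6)/b}.
\end{equation}
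Inserting this into \eqref{eq:Rsum} gives a lower bound $R_-$.

For large $p$, the first term of \eqref{eq:Rsum} is $\tfrac14(p^{-3}-p^{-4}-p^{-5}+p^{-6}+\dots)$. By the Euler-Maclaurin formula, the sum is $\tfrac12p^{-5}-p^{-6}+\dots$ for both bounds. Therefore
\begin{equation}
R=\frac1{4p^3}-\frac1{4p^4}+\frac1{4p^5}-\frac3{4p^6}+O(p^{-7}),
\end{equation}
and $W\simeq-1/(2p^2)$. For small $p$, $W\simeq-p^2/4$.

The substitution $p=2v/(1-v)$ maps the integrals \eqref{eq:C} to $0\le v\le1$. The integrand of $C_3$ then vanishes at both ends, and that of $C_4$ has the end values $0$ and $-\tfrac14$. Table~\ref{tab:W} lists the bounds on $W$ at $v=\tfrac18,\dots,\tfrac78$. Simpson's rule applied to these entries gives
\begin{equation}
-0.132\lesssim C_3\lesssim-0.120,\qquad -0.268\lesssim C_4\lesssim-0.250 .
\end{equation}
Omitting every second node changes these numbers by less than $0.004$, so the uncertainty is dominated by the gap between the bounds. The midpoints and half-widths are quoted in \eqref{eq:C}.

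\begin{table}[h]
\centering
\begin{tabular}{cccccccc}
\hline
$p$ & 2/7 & 2/3 & 6/5 & 2 & 10/3 & 6 & 14\\
\hline
$-100\,W_+$ & 1.31 & 3.89 & 5.41 & 4.70 & 2.78 & 1.12 & 0.232\\
$-100\,W_-$ & 1.39 & 4.35 & 6.14 & 5.22 & 2.98 & 1.16 & 0.235\\
\hline
\end{tabular}
\caption{The bounds $W_-\le W\le W_+$ that follow from $R_\pm$.}
\label{tab:W}
\end{table}

\section{Finite thickness and non-ideal walls}

At one-loop order, the power-law corrections to the limit \eqref{eq:def} come from long-wavelength fluctuations of the phase $\theta$. Minimizing \eqref{eq:H} over $|\psi|$ gives the energy density $-[|r|-(\nabla\theta)^2]^2/(16u_0)$. Around $\theta=qx$, the stiffness is proportional to $|r|-3q^2$ along the flow and to $|r|-q^2$ across it. With no current through the walls, these modes contribute in $d=3$
\begin{equation}
\frac12\int_p\ln\big(1-e^{-2\tilde pD}\big)=-\frac{\zeta(3)}{16\pi D^2}\sqrt{\frac{|r|-q^2}{|r|-3q^2}},
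\qquad \tilde p^2=p_y^2+\frac{|r|-3q^2}{|r|-q^2}\,p_x^2,
\end{equation}
to $F$. Using $\ell^2=8/|r|$, the resulting change in $K$ is $-\zeta(3)\ell^2/(64\pi D^2)\approx-0.006\,(\ell/D)^2$. This is the $O(x^{-2})$ term of $\Phi$, and it is negligible in \eqref{eq:test}.

The cancellation of the wall length in \eqref{eq:main} can be checked in mean-field theory. Let the walls impose $\psi=\lambda\,\partial_z\psi$, with $z$ pointing into the liquid, and write $w=\sqrt{|r|}$. The film orders when $w\tan(wD/2)=1/\lambda$, that is, when
\begin{equation}
D=\frac{\pi-2\arctan w\lambda}{w}=\frac\pi w-2\lambda+\frac23w^2\lambda^3+\dots
\end{equation}
Near a single wall the profile is proportional to $\tanh k(z+z_0)$, where $k=w/\sqrt2$. The boundary condition requires $\tau_0=\tanh kz_0$ to satisfy $\tau_0=k\lambda(1-\tau_0^2)$. Hence
\begin{equation}
\ell=\frac{2(1-\tau_0)}k=\frac{2\sqrt2}w-2\lambda+w^2\lambda^3+\dots
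\end{equation}
Both lengths are shifted by $D_s=2\lambda$. In the difference $D-\ell$, which enters \eqref{eq:main}, the wall first appears at order $\lambda^3$, as stated in the main text.

\end{document}
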